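\documentstyle[prl,aps]{revtex}
\begin{document}
\draft

\title{Confining Networks of (Anti-)Self-dual Domains in the QCD Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We construct a Euclidean invariant ensemble of abelian gauge potentials whose field strength is constant, of fixed magnitude and exactly (anti-)self-dual in each cell of a tessellation of space by bounded domains. For this network we prove an area law for planar Wilson loops of any shape and orientation, and compute the topological susceptibility exactly. In an explicit range of parameters we also prove that the quenched quark condensate does not vanish in the chiral limit. No boundary conditions are imposed on the quarks. The earlier area law of the domain model rests on a field that violates the Bianchi identity, and we show that independent domains lose it once they are given square integrable potentials. A second ensemble, with overlapping domains, yields the string constant in closed form and breaks chiral symmetry at realistic parameter values.
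\end{abstract}

Constant abelian (anti-)self-dual gluon fields have been candidates for the QCD vacuum since the work of Leutwyler~\cite{leutw}. Kalloniatis and Nedelko~\cite{KN01} cut such fields into independent hyperspherical domains and obtained an area law, a topological susceptibility and a quark condensate. The picture was later refined to a network of walls separating self-dual from anti-self-dual regions~\cite{GN,NV}, and it underlies current hadron phenomenology~\cite{had}.

Two gaps have remained. First, the area law of Ref.~\cite{KN01} is derived for a field strength that has no vector potential. In Ref.~\cite{NV} potentials are given for single walls and parallel stacks of walls, and the general network is left open. Second, the condensate of Ref.~\cite{KN01}, and its later average over a domain~\cite{KN04}, come from bag boundary conditions which themselves violate chirality.

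Here we address both. We absorb the coupling into the field and write $\hat F=t^8f$, with $f$ a two-form. The three quark colours then have charges $q=1/2\sqrt3$, $1/2\sqrt3$, $-1/\sqrt3$. Choose a field strength $B$, a length $a$, a probability $\varrho$ and a flux $\Phi$ with
$$
0<\varrho\le1/2,\qquad 0<\Phi\le\min\{Ba^2/512,\ \sqrt3\pi/2\}.
$$
We shall construct a Euclidean invariant ensemble of fields $f=dA$ with the following properties. Space is divided into bounded polyhedral domains, finitely many in any bounded region. In each of them $f$ is constant and (anti-)self-dual, with $f_{\mu\nu}f_{\rho\nu}=B^2\delta_{\mu\rho}$. Moreover
\begin{eqnarray}
&&\chi=\frac{3\varrho^2(1-\varrho)^2\Phi^4}{64\pi^4a^4},
\label{chi}\\
&&|W(C)|\le e^{-\sigma{\cal A}+\kappa P/a},\qquad
\sigma=-\frac{1}{2a^2}\ln\left[1-4\varrho(1-\varrho)\sin^2\frac{\Phi}{4\sqrt3}\right]>0,
\label{area}\\
&&{\cal N}(\lambda)\ge a^{-4}(\lambda a)^\gamma\ \ \mbox{for small }\lambda>0,\qquad
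\gamma=5\times10^5\,\frac{\varrho}{Ba^2}.
\label{ids}
\end{eqnarray}
Here $\chi$ is the topological susceptibility. The contour $C$ is any simple planar loop of area ${\cal A}$ and length $P\ge a$, and $\kappa$ depends only on $\varrho$. The function ${\cal N}(\lambda)$ counts the modes of the Dirac operator on ${\bf R}^4$ in $[-\lambda,\lambda]$, per unit volume. For $\gamma\le1$, Eq.~(\ref{ids}) implies spontaneous chiral symmetry breaking for valence quarks. To our knowledge neither property has been established before for a network of (anti-)self-dual domains with a vector potential.

We begin with the obstruction. A piecewise constant $f$ obeys the Bianchi identity $df=0$ exactly when its three components tangential to each wall are continuous. For an (anti-)self-dual tensor these components form a vector of length $B$, and together with the duality they determine the tensor. A domain therefore cannot border on empty space, and a different (anti-)self-dual neighbour must be its mirror image in the wall. The balls of Ref.~\cite{KN01} violate this condition, so the flux used there depends on the surface spanning the loop.

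Attaching a tail to each ball does not help. Let one colour component of the potential be $\sum_jA^{(j)}(x-z_j)$, with Poisson centres $z_j$ of density $v^{-1}$. Let the profiles be independent, identically distributed, symmetric under change of sign, and such that $\langle\int|A^{(j)}|^2\rangle<\infty$. For a circle of radius $L$, the inequality $1-\cos x\le x^2/2$ and Parseval's formula give
\begin{eqnarray}
-\ln W&=&\frac1v\int d^4z\left\langle1-\cos\oint A^{(1)}_\mu(x-z)dx_\mu\right\rangle
\nonumber\\
&\le&\frac{(2\pi L)^2}{2v}\int\frac{d^4k}{(2\pi)^4}\langle|\tilde A^{(1)}(k)|^2\rangle J_1^2(k_\parallel L)=o(L^2).
\nonumber
\end{eqnarray}
Here $k_\parallel$ is the length of the projection of $k$ on the plane of the loop, and the last step is dominated convergence. This is a version of the known absence of a confining field correlator in abelian theories without monopoles~\cite{DDSS}. The domains must be correlated.

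The mirror condition suggests how to arrange this. Call a continuous map $u:{\bf R}^4\to{\bf R}^4$ a {\it folding} if it is an isometry on each member of a locally finite covering by convex polytopes. A folding does not increase distances. With
$$
\omega=dy_1\wedge dy_2+dy_3\wedge dy_4,
$$
the pull-back $u^*\omega$ is closed, and it is (anti-)self-dual of unit strength on each polytope.

Foldings are supplied by the inductive step in Brehm's extension theorem~\cite{Brehm}, which we need in the following local form. {\it Let $u$ be a folding with $|u|\le r$, let $p$ be any point and let $|y|\le r$. There is a folding $u'$ with $|u'|\le r$ and $u'(p)=y$, which equals $u$ wherever $|u(x)-y|\le|x-p|$. In particular $u'=u$ for $|x-p|\ge2r$.}

To see this, note that $h(x)=|x-p|-|u(x)-y|$ is nondecreasing on rays from $p$, nonpositive at $p$ and positive far away. Its zero set $E$ is thus compact and meets every ray. Consider a polytope on which $u$ equals the isometry $g$. If $g(p)=y$, the polytope lies in $E$ and we put $g'=g$. Otherwise $E$ cuts it along the hyperplane bisecting $p$ and $g^{-1}(y)$, and we let $g'$ be the reflection in this hyperplane followed by $g$. In both cases $g'(p)=y$, and $g'=u$ on this piece of $E$. Put $u'=g'$ on the cone joining $p$ to the piece, and $u'=u$ where $h\ge0$. The cones cover the set $h\le0$. If two points of $E$ lie on one ray from $p$, equality in the triangle inequality puts their images on one ray from $y$. Hence the prescriptions agree on overlaps, and $u'$ is a folding. Convexity gives $|u'|\le r$.

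Repeated use of this step realises any distance non-increasing assignment of values at finitely many points, since each step leaves the values already assigned unchanged.

We now formulate the model, in units $a=1$. Call the index pairs $(14),(24),(34)$ electric and $(23),(31),(12)$ magnetic. Within each triple assign the numbers $c=1/4,1/2,3/4$ in this order, and put $\zeta_{\mu\nu}=(x_\mu-c,x_\nu-c)$ on the unit hypercube. Let $\delta=1/16$. Any two electric pairs share an index, so the three electric regions $|\zeta_{\mu\nu}|<2\delta$ are disjoint. Define the two-component function
$$
v_E=\zeta_{\mu\nu}\min\{1,\ 2\delta/|\zeta_{\mu\nu}|-1\}
$$
in these regions, and $v_E=0$ elsewhere. Define $v_M$ in the same way from the magnetic pairs. The map $(v_E,v_M)/2$ does not increase distances. A folding $w$ that agrees with it on a finite $\delta/16$-net therefore differs from it by at most $\delta/8$ on the hypercube. Put
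$$
u=w\circ Z,\qquad Z_\mu(x)={\rm dist}(x_\mu,2{\bf Z}).
$$
This is a folding of period 2 with $|u|<1$.

The preimage under $Z$ of the set $|\zeta_{\mu\nu}|<\delta$ consists of parallel {\it tubes} $T$, one for each unit square $(i,j)$ of the $(\mu\nu)$ plane. Each tube is a disc in its square times the complementary plane. Write $(-1)^T=(-1)^{i+j}$. Let $D\subset{\bf R}^2$ be the square centred at the origin with area $\Phi/2B\le\delta^2/4$. For an electric tube define
$$
\alpha_T=du_1\wedge du_2\quad\mbox{where } x\in T \mbox{ and } (u_1,u_2)\in D,
$$
and $\alpha_T=0$ elsewhere. For a magnetic tube use $(u_3,u_4)$ instead.

On $\partial T$ the pair $(u_1,u_2)$ lies within $\delta/8$ of $\zeta_{\mu\nu}(Z(x))/2$, which has length $\delta/2$. The square $D$ lies within distance $\delta/2\sqrt2<3\delta/8$ of the origin. Hence $\alpha_T$ vanishes near $\partial T$, and on every cross-section of $T$ the pair $(u_1,u_2)$ covers $D$ with degree $(-1)^T$. The form $\alpha_T$ is closed: its tangential components are continuous across the folds of $u$, and they vanish on walls mapped into $\partial D$. Its flux through a cross-section is $(-1)^T\Phi/2B$. The same holds for magnetic tubes.

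Take independent variables $\epsilon_T$, equal to 1 with probability $\varrho$ and to 0 otherwise, and set
\begin{equation}
f_0=Bu^*\omega-2B\sum_T\epsilon_T\alpha_T.
\label{f0}
\end{equation}
Tubes of the same kind, electric or magnetic, are disjoint. Therefore $f_0=B(\pm du_1\wedge du_2\pm du_3\wedge du_4)$ in every cell. The $du_\mu$ are orthonormal, so $f_0$ is (anti-)self-dual of strength $B$, and it is closed.

The last ingredient unfolds the field in regions free of flux. Let $\Lambda$ be a lattice hypercube of side $n\ge7$, called a box. It is crossed by $6n^2$ tubes. A further $24(n+1)$ tubes cross it after it is enlarged by one unit on every side. Call $\Lambda$ {\it marked} if $\epsilon_T=0$ for the former tubes and $\epsilon_T=1$ for the latter. This has probability
\begin{equation}
p_n=(1-\varrho)^{6n^2}\varrho^{24(n+1)}.
\label{pn}
\end{equation}
Distinct marked boxes have disjoint interiors. Otherwise one of them would contain a unit cell adjacent to the other but outside it, and some tube through that cell would need both values of $\epsilon_T$.

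Place a regular simplex of circumradius $r=n/7$ at the centre $z$ of $\Lambda$. Apply the local step to $u$ five times, sending each vertex $x_i$ to $x_i-z$. The resulting folding $u_\Lambda$ differs from $u$ only within distance $3r<n/2$ of $z$. It equals $x-z$ on the whole simplex. Indeed, for $x=\sum t_ix_i$ with $t_i\ge0$ and $\sum t_i=1$,
$$
|u_\Lambda(x)+z-x|^2=\sum_it_i\left(|u_\Lambda(x)+z-x_i|^2-|x-x_i|^2\right)\le0.
$$
We make the same choice of $u_\Lambda$ for boxes related by a period of $u$, and define
\begin{equation}
f=f_0+\sum_{\Lambda\ {\rm marked}}f_\Lambda,\qquad f_\Lambda=B(u_\Lambda^*\omega-u^*\omega).
\label{f}
\end{equation}
Since $\omega=d(y_1dy_2+y_3dy_4)$, each $f_\Lambda$ has a potential supported inside $\Lambda$. In a marked box $f=Bu_\Lambda^*\omega$, and $f=B\omega$ on the ball of radius $n/28$ inscribed in the simplex.

Thus $f$ is closed and everywhere (anti-)self-dual of strength $B$, and Poincar\'e's formula gives it a locally bounded potential. Outside marked boxes the duality changes across every lattice hyperplane, so each domain lies in one unit cell or one marked box. Averaging over a uniform shift of the lattice and over $O(4)$ completes the definition of the ensemble. All configurations have the same action density, and the gluon condensate is $g^2F^a_{\mu\nu}F^a_{\mu\nu}=4B^2$.

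We define the topological susceptibility, as on the lattice, by $\langle Q^2\rangle/V$ for periodic fields. Make the $\epsilon_T$ periodic with an even period $K$, keeping them independent within one period. Then $f$ is periodic. The charge per period of a closed form depends only on its fluxes $\Phi_{\mu\nu}$ through the coordinate two-tori:
$$
Q=\frac{1}{16\pi^2}\int f\wedge f=\frac{\Phi_{14}\Phi_{23}+\Phi_{24}\Phi_{31}+\Phi_{34}\Phi_{12}}{8\pi^2}.
$$
The forms $u^*\omega$ and $\sum f_\Lambda$ have periodic potentials and carry no flux. A tube of another orientation can be avoided by shifting the two-torus. Hence $\Phi_{\mu\nu}=-\Phi\sum_T(-1)^T\epsilon_T$, summed over the $K^2$ tubes of type $(\mu\nu)$. These six fluxes are independent, with mean zero and variance $K^2\varrho(1-\varrho)\Phi^2$. So $\langle Q\rangle=0$ for each orientation of the lattice, and $\langle Q^2\rangle/K^4$ equals Eq.~(\ref{chi}) for every $K$.

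We turn to the Wilson loop. Fix a colour charge $q$ and the position and orientation of the lattice. All bounds will be uniform in these, so they survive the averages. Let $S$ be the planar region bounded by $C$. Let $m_\Lambda$ be the indicator that $\Lambda$ is marked, and let $g_\Lambda=\exp(iq\int_Sf_\Lambda)$. The phase $g_\Lambda$ is not random, and it equals 1 unless $\Lambda$ meets $C$. The holonomy is
\begin{equation}
e^{iq\int_Sf_0}\prod_\Lambda\left[1+m_\Lambda(g_\Lambda-1)\right].
\label{hol}
\end{equation}

Call a tube linked if its open square lies inside the projection of $S$ on the corresponding coordinate plane. A linked tube contributes $\pm\Phi\epsilon_T$ to $\int_Sf_0$. The squares of the six projected areas sum to ${\cal A}^2$, so the areas sum to at least ${\cal A}$. An arc of unit length meets at most four open squares in each plane. There are therefore at least ${\cal A}-24(P+1)$ linked tubes. Since $|q|\Phi\le\pi/2$, the definition of $\sigma$ gives
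\begin{equation}
|1-\varrho+\varrho e^{\pm iq\Phi}|\le e^{-\sigma},\qquad \varrho\le1-\varrho\le e^{-\sigma}.
\label{factor}
\end{equation}

First remove from Eq.~(\ref{hol}) the boxes of side $n>P$. At most $(3n)^4$ boxes of such a side $n$ meet $C$. The expectation therefore changes by at most
$$
2\sum_{n>P}(3n)^4p_n\le{\rm const}\,(1-\varrho)^{P^2}\le{\rm const}\,e^{-\sigma{\cal A}}.
$$

Next expand the remaining product. Its terms are labelled by families ${\cal F}$ of boxes that meet $C$, and only families with disjoint interiors contribute. The product of the $m_\Lambda$ in a family either vanishes or prescribes the values of certain $\epsilon_T$. The expectation of each term thus factorises over tubes, with all factors at most 1 in modulus. A linked tube gives the first expression in Eq.~(\ref{factor}) if it is free, and $\varrho$ or $1-\varrho$ if it is prescribed. Each term is consequently bounded by $2^{|{\cal F}|}e^{-\sigma[{\cal A}-24(P+1)]}$.

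It remains to count families. For each $s=2^j\le P$, cut $C$ into at most $2P/s$ arcs of length at most $s$. One arc meets at most $256s^5$ boxes with $s\le n<2s$. These boxes all lie in a hypercube of side $5s$, so at most $625$ of them can be disjoint. Hence
$$
\ln\sum_{\cal F}2^{|{\cal F}|}\le1250\,P\sum_{j\ge0}2^{-j}\ln(1+2^{9+5j})={\rm const}\,P .
$$
This proves Eq.~(\ref{area}). For long rectangles it gives a static potential $V(r)\ge\sigma r-2\kappa/a$ at separation $r$.

Chiral symmetry is tested with $H=i\gamma_\mu D_\mu$, where the $\gamma_\mu$ are hermitian. This operator is essentially self-adjoint for locally bounded potentials. We restore $a$ from here on. Let $\Pi_\lambda$ be the spectral projector of $H$ on $[-\lambda,\lambda]$, so that ${\cal N}(\lambda)=\langle{\rm tr}\,\Pi_\lambda(x,x)\rangle$. With any fixed ultraviolet cutoff $\lambda_0>m$, the infinite volume condensate is~\cite{BC}
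\begin{equation}
-\langle\bar\psi\psi\rangle_m=\int_{[0,\lambda_0]}\frac{m\,d{\cal N}(\lambda)}{\lambda^2+m^2}\ge\frac{{\cal N}(m)}{2m}.
\label{bc}
\end{equation}
Suppose that with probability $p$ a fixed ball $U$ supports a normalised spinor $\psi$ with $\|H\psi\|\le\lambda/2$. For such a spinor $\|\Pi_\lambda\psi\|^2\ge3/4$, so the trace of $\Pi_\lambda$ over $U$ is at least $3/4$. Translation invariance then gives
\begin{equation}
{\cal N}(\lambda)\ge\frac{3p}{4|U|}.
\label{trial}
\end{equation}

We build such spinors as Aharonov and Casher did~\cite{AC}. Suppose that in a ball $|x|\le R$ one colour component of the potential is gauge equivalent to
\begin{equation}
(-\partial_2\phi,\ \partial_1\phi,\ -\partial_4\phi,\ \partial_3\phi).
\label{phi}
\end{equation}
Then $D_1+iD_2$ and $D_3+iD_4$ annihilate $e^{-\phi}$. Let $\psi_0$ be the constant spinor annihilated by $\gamma_1+i\gamma_2$ and $\gamma_3+i\gamma_4$. For any cutoff function $h$,
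$$
\gamma_\mu D_\mu(he^{-\phi}\psi_0)=e^{-\phi}(\gamma_\mu\partial_\mu h)\psi_0.
$$
Take $h=1$ for $|x|\le R/2$, falling linearly to zero at $|x|=R$. Let $\Delta$ be the minimum of $\phi$ on $R/2\le|x|\le R$ minus its maximum on $|x|\le R/4$. The volume ratio of these regions is less than 256, so $\psi=he^{-\phi}\psi_0$ satisfies
\begin{equation}
\|H\psi\|\le(32/R)\,e^{-\Delta}\|\psi\|.
\label{mode}
\end{equation}

In a marked box take $q=1/2\sqrt3$, $R=na/28$ and $\phi=qBx^2/4$, with the origin at the centre of the box. Then $\Delta=3qBR^2/64$. Choose the least $n$ for which $\Delta\ge\ln(1/\lambda a)$. For small $\lambda$ we have $R\ge64a$, and the coefficient in Eq.~(\ref{mode}) is at most $\lambda/2$. A fixed ball of radius $2na$ contains a box of side $n$ for every position of the lattice. Equations~(\ref{pn}) and (\ref{trial}) therefore give
$$
\ln[a^4{\cal N}(\lambda)]\ge-6n^2|\ln(1-\varrho)|-O(n)
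=-\left[\frac{128\cdot28^2\,|\ln(1-\varrho)|}{qBa^2}+o(1)\right]\ln\frac1{\lambda a}.
$$
As $|\ln(1-\varrho)|\le2\varrho\ln2$, the bracket is eventually less than $\gamma$. This proves Eq.~(\ref{ids}). By Eq.~(\ref{bc}),
$$
-\langle\bar\psi\psi\rangle_m\ge\frac{(ma)^{\gamma-1}}{2a^3}
$$
for small $m$. For every $B$ and $a$, any $\varrho\le\min\{1/2,\ 2\times10^{-6}Ba^2\}$ thus gives both confinement and chiral symmetry breaking.

The two effects have a common origin. The random variables live on two-dimensional tubes, so their number grows as an area. This produces the area law. It also makes the probability of a homogeneous ball Gaussian in its radius, which can compete with the Gaussian tail of a zero mode.

Our constants are not optimised, and $\gamma\le1$ requires $\sigma\ll B$. This restriction disappears if domains may overlap, as they do in Ref.~\cite{KN01}. The string constant can then be found exactly.

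Put $z=(x_1+ix_2,\ x_3+ix_4)$. For each {\it layer} $k=1,\dots,M$ choose a unit vector $\vec e_k\in{\bf R}^3$ and a colour matrix $\hat n_k=t^3\cos\xi_k+t^8\sin\xi_k$, with $\xi_k\in\{\pi/6,\pi/2,5\pi/6\}$. Its eigenvalues $q_{ck}$, $c=1,2,3$, are nonzero. Let $w_{k\pm}$ be the components of $z$ along orthonormal eigenvectors of $\vec e_k\cdot\vec\tau$, with $\vec\tau$ the Pauli matrices. Write $r=(k,\pm)$, $\vec e_r=\pm\vec e_k$ and $\hat n_r=\hat n_k$. Omitting wedge signs,
\begin{eqnarray}
&&\beta_r\equiv\frac i2dw_r\,d\bar w_r=\frac12(\omega+\vec e_r\cdot\vec\eta),
\nonumber\\
&&\vec\eta=(dx_1dx_4-dx_2dx_3,\ dx_3dx_1-dx_2dx_4,\ dx_1dx_2-dx_3dx_4).
\nonumber
\end{eqnarray}
Tile each $w_r$ plane by an independently and uniformly shifted grid of squares of side $a$. Let $s_r(w_r)=\pm1$ be an independent unbiased sign on each tile. The field
\begin{equation}
\hat F=B\sum_r\hat n_r\,s_r(w_r)\,\beta_r
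\label{layer}
\end{equation}
is closed term by term. Each layer is a tessellation by hypercubes, carrying the self-dual field $\pm\hat n_kB\omega$ or the anti-self-dual field $\pm\hat n_kB\,\vec e_k\cdot\vec\eta$. We again average over $O(4)$. The gluon condensate is $4MB^2$.

We have $\beta_r\wedge\beta_{r'}=J_{rr'}d^4x$, where $J_{rr'}=(1-\vec e_r\cdot\vec e_{r'})/2$ is the Jacobian of $x\mapsto(w_r,w_{r'})$. The topological charge density is thus
$$
Q(x)=\frac{B^2}{8\pi^2}\sum_{r<r'}(n_r^an_{r'}^a)J_{rr'}s_rs_{r'}.
$$
Different terms are uncorrelated, and $\int d^2w\langle s_r(w)s_r(0)\rangle=a^2$. The Jacobian equals 1 within a layer, and the four Jacobians between two layers sum to 2. Therefore
\begin{equation}
\chi=\int d^4x\langle Q(x)Q(0)\rangle=\frac{B^4a^4}{64\pi^4}\sum_{k,l}(n_k^an_l^a)^2 .
\label{chi2}
\end{equation}

For the Wilson loop assume $Ba^2<\sqrt3\pi/2$, and put $\sigma_{ck}=-a^{-2}\ln\cos(q_{ck}Ba^2)$. Averaging over the signs gives a product of positive factors $\cos(q_{ck}B{\cal A}_p)$, where ${\cal A}_p$ is the part of the area of tile $p$ covered by the projection of $S$. Only $O(P/a)$ tiles are partly covered. Let $t_0$ and $\vec t$ be the values of $\omega$ and $\vec\eta$ on the unit bivector of the loop. As the orientation varies, $(t_0,\vec t\,)$ fills $[-1,1]\times S^2$. The two projected areas in layer $k$ sum to ${\cal A}\max\{|t_0|,|\vec e_k\cdot\vec t\,|\}$. So at fixed colour and orientation the loop equals
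$$
\exp\Big[-{\cal A}\sum_k\sigma_{ck}\max\{|t_0|,|\vec e_k\cdot\vec t\,|\}+O(P)\Big].
$$
Rotations within distance $a^2/{\cal A}$ of one that minimises the sum have measure of order $(a^2/{\cal A})^6$. All contributions are positive, so for large loops
\begin{equation}
W(C)=e^{-\sigma{\cal A}+O(P)},\qquad
\sigma=\min_c\min_{|\vec t\,|=1}\sum_k\sigma_{ck}|\vec e_k\cdot\vec t\,| .
\label{sigma2}
\end{equation}
This is positive exactly when the $\vec e_k$ span ${\bf R}^3$.

For the quark modes fix a colour and the grids, and put $b_r=|q_{ck}|B$ and $b=\frac12\sum_rb_r$. The signs of the charges can be absorbed into the $s_r$. Consider the square $|{\rm Re}\,w_r|,|{\rm Im}\,w_r|\le R$ in each plane. For $R\ge a$, at most $32MR^2/a^2$ tiles meet these squares. Temporarily bias their signs to have mean $\mu=K_0a/R<1$, with a constant $K_0$ fixed below. Let $X_r$ solve $\nabla^2X_r=s_r-\mu$ in the square, with zero boundary values. Equation~(\ref{phi}) is the form $i(\bar\partial-\partial)\phi$, which is covariant under unitary changes of $z$. It therefore reproduces our colour component of Eq.~(\ref{layer}) in $|x|\le R$ with
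$$
\phi=\mu bx^2/4+\sum_rb_rX_r(w_r).
$$

We need a bound on $X_r$. A normalised Dirichlet eigenfunction of the square with eigenvalue $k^2$ changes by at most $(2/R)(k|w-w'|)^{3/4}$ between $w$ and $w'$. Summing over modes, the Green function obeys
$$
\|G(w,\cdot)-G(w',\cdot)\|_2^2\le4R^{-2}|w-w'|^{3/2}\sum k^{-5/2}={\rm const}\,R^{1/2}|w-w'|^{3/2}.
$$
The difference $X_r(w)-X_r(w')$ is a linear combination of independent centred signs. By the Schwarz inequality on each tile, its coefficients $c_p$ satisfy $\sum c_p^2\le a^2\|G(w,\cdot)-G(w',\cdot)\|_2^2$. Its fourth moment is at most $7(\sum c_p^2)^2$, and hence at most ${\rm const}\,(aR)^4(|w-w'|/R)^3$.

Kolmogorov's criterion~\cite{RY} states that such a moment bound, with an exponent exceeding the dimension 2, controls the mean supremum of a continuous random function vanishing at one point. It gives $\langle\sup|X_r|\rangle\le C_0aR$ with a numerical constant $C_0$. With biased probability at least $1/2$ we then have $\sum_rb_r\sup|X_r|\le4C_0baR$. On this event
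$$
\Delta\ge(3K_0/64-8C_0)\,baR=baR
$$
for the choice $K_0=64(1+8C_0)/3$.

The density of the biased measure relative to the unbiased one has mean square $1+\mu^2$ per tile. By the Schwarz inequality, the event has unbiased probability at least $e^{-32MK_0^2}/4$, independently of $R$. Taking $baR=\ln(1/\lambda a)$ in Eqs.~(\ref{trial}) and (\ref{mode}) yields
\begin{equation}
{\cal N}(\lambda)\ge\frac{{\rm const}\,(ba)^4}{\ln^4(1/\lambda a)}
\label{ids2}
\end{equation}
for small $\lambda$. Chiral symmetry is thus broken for all $B$ and $a$.

As an illustration, combine three orthogonal axes $\vec e_k$ with the three colour matrices, so that $M=9$. Then
$$
\sigma=-\frac1{a^2}\ln\left[\cos^2\frac{Ba^2}{2\sqrt3}\,\cos\frac{Ba^2}{\sqrt3}\right],\qquad
\chi=\frac{81B^4a^4}{128\pi^4}.
$$
The values $\sqrt\sigma=420$~MeV and $\chi=(197\ {\rm MeV})^4$ of Ref.~\cite{KN01}, used here as inputs, correspond to $\sqrt B\approx455$~MeV and $a\approx0.66$~fm. These give $(\alpha_s/\pi)\langle F^2\rangle\approx0.039\ {\rm GeV}^4$, about half the value found there.

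Several limitations should be stated. As in Ref.~\cite{KN01}, the ensembles are postulated and not derived from the QCD functional integral. Rotational invariance comes from averaging over a global frame, correlations along tubes have infinite range, and reflection positivity is not claimed. For the network, Eq.~(\ref{area}) bounds the string constant only from below. The quarks are quenched, and the condensate diverges as $m\to0$, so we establish symmetry breaking but no finite value for the order parameter. The analytic properties of propagators are not addressed.

Parts of the mechanism are familiar from other settings. Area laws from random flux tubes belong to the vortex picture~\cite{vortex}. In that picture intersections carry topological charge and bind quark zero modes~\cite{RSTZ}, and a quenched condensate has been found numerically~\cite{Eng}. Exponentially small Dirac eigenvalues from large flux fluctuations, with a divergent condensate, are known in the quenched Schwinger model~\cite{schw}. Foldings are a standard tool in geometry~\cite{Brehm}. The new point is that they carry flux tubes of all six orientations through a field that stays (anti-)self-dual and of constant action density. A single ensemble of such fields can then both confine static quarks and break chiral symmetry, with no bag at the domain walls.

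\begin{references}
\bibitem{leutw} H.~Leutwyler, Phys. Lett. B {\bf 96}, 154 (1980); Nucl. Phys. B {\bf 179}, 129 (1981).
\bibitem{KN01} A.~C.~Kalloniatis and S.~N.~Nedelko, {\it On Domain-like Structures in the QCD Vacuum}, preprint (June 2001); Phys. Rev. D {\bf 64}, 114025 (2001), hep-ph/0108010.
\bibitem{GN} B.~V.~Galilo and S.~N.~Nedelko, Phys. Part. Nucl. Lett. {\bf 8}, 67 (2011).
\bibitem{NV} S.~N.~Nedelko and V.~E.~Voronin, Eur. Phys. J. A {\bf 51}, 45 (2015), arXiv:1403.0415.
\bibitem{had} S.~N.~Nedelko and V.~E.~Voronin, Phys. Rev. D {\bf 93}, 094010 (2016); V.~Voronin, arXiv:2612.26364.
\bibitem{KN04} A.~C.~Kalloniatis and S.~N.~Nedelko, Phys. Rev. D {\bf 69}, 074029 (2004), hep-ph/0311357.
\bibitem{DDSS} A.~Di~Giacomo, H.~G.~Dosch, V.~I.~Shevchenko and Yu.~A.~Simonov, Phys. Rep. {\bf 372}, 319 (2002), hep-ph/0007223.
\bibitem{Brehm} U.~Brehm, J. Geom. {\bf 16}, 187 (1981); A.~Petrunin and A.~Yashinski, {\it Lectures on Piecewise Distance-Preserving Maps}, arXiv:1405.6606.
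\bibitem{BC} T.~Banks and A.~Casher, Nucl. Phys. B {\bf 169}, 103 (1980).
\bibitem{AC} Y.~Aharonov and A.~Casher, Phys. Rev. A {\bf 19}, 2461 (1979).
\bibitem{RY} D.~Revuz and M.~Yor, {\it Continuous Martingales and Brownian Motion}, 3rd ed. (Springer, Berlin, 1999), Ch.~I, Theorem 2.1.
\bibitem{vortex} G.~'t~Hooft, Nucl. Phys. B {\bf 138}, 1 (1978); H.~B.~Nielsen and P.~Olesen, Nucl. Phys. B {\bf 160}, 380 (1979); M.~Engelhardt and H.~Reinhardt, hep-lat/9912003; J.~Greensite {\it et al.}, hep-lat/0609050.
\bibitem{RSTZ} H.~Reinhardt, O.~Schr\"oder, T.~Tok and V.~Ch.~Zhukovsky, hep-th/0203012.
\bibitem{Eng} M.~Engelhardt, hep-lat/0204002.
\bibitem{schw} A.~Casher and H.~Neuberger, Phys. Lett. B {\bf 139}, 67 (1984); A.~V.~Smilga, Phys. Rev. D {\bf 46}, 5598 (1992); J.~Kiskis and R.~Narayanan, hep-lat/0001026; P.~H.~Damgaard, U.~M.~Heller, R.~Narayanan and B.~Svetitsky, hep-lat/0504012.
\end{references}

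\end{document}
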